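# Plasma Corrections to Coannihilation with a Scalar Top Partner

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the QCD plasma affects the freeze-out of a Majorana fermion $\chi$ that coannihilates with a colored scalar $\tilde t$ of mass $M$. In ionization equilibrium and at leading power in $T/M$, the thermal Sommerfeld factor in the color channel $R$ equals its vacuum value, including all bound states, times a ratio of Polyakov loops, $L_R/L_3^2$. This holds to all orders in the plasma coupling. It extends the known order-$g_s^3$ plasma correction through order $g_s^5$. It also shows that, at this power, Landau damping drops out and the color averaged Sommerfeld potential does not apply. We compute the leading correction to the factorization, of order $\alpha_s^2\sqrt{T/M}$, for every color channel. For a 1 TeV stop, the plasma lowers the singlet Sommerfeld factor by about 20% during freeze-out.

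## I. Introduction

A thermal relic can evade direct detection if its abundance is set by a slightly heavier partner [1]. A bino accompanied by a stop is a standard example [2]. Ibarra, Pierce, Shah and Vogl [3] reduced this scenario to a simplified model and found the mass splitting that gives the observed density, including the QCD Sommerfeld effect [4]. They gave two answers, one for a pair with definite color and one for a pair whose color is randomized by the bath. They left the proper thermal treatment open.

Two lines of work have followed. The first adds bound states to the Boltzmann equations [5], and now includes very many excited levels [6] and public codes [7]. It uses vacuum potentials.

The second defines the annihilation rate as a thermal expectation value [8, 9]. Biondini and Laine [10] evaluated it for this model by solving a Schrödinger equation with a screened, complex potential; see also Ref. [11]. That potential is computed at leading order in the hard thermal loop expansion, and it contains the Salpeter correction of order $g_s^3$. Higher thermal orders have been obtained for bound state formation and dissociation [12], but those rates cancel out in ionization equilibrium. To our knowledge, the equilibrium rate has not been determined systematically beyond the Salpeter term.

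We determine it here. In imaginary time an annihilating pair is much smaller than any length scale of the plasma, which therefore sees only its total color charge. This leads to the factorization formula, Eq. (7), and its leading correction, Eq. (17).

The idea has two precedents. In stellar plasmas, the screening of a nuclear reaction is governed by the free energy of merging two charges [13]. For two static quarks at short distance, Brambilla, Ghiglieri, Petreczky and Vairo expressed the Polyakov loop correlator through vacuum potentials and the adjoint loop [14]. We carry that structure over to dynamical particles at contact, with Coulomb exchange summed to all orders. The Polyakov loop itself is taken from Ref. [15].

Sec. II sets out the model and our assumptions. Sec. III derives the effective cross section and evaluates it at a benchmark point. Sec. IV discusses the implications, and Sec. V concludes.

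## II. Effective stop

The model of Ref. [3] contains a singlet Majorana fermion and a partner of the right-handed top,

$$
\mathcal L\supset |D_\mu\tilde t|^2-\lambda_h\,h^\dagger h\,\tilde t^\dagger\tilde t+\left(y_\chi\,\bar t_R\chi\,\tilde t+\text{h.c.}\right).\tag{1}
$$

We write $M$ for the stop pole mass, $\Delta m=M-m_\chi$, $\beta=1/T$ and $x=M/T$. The color constants are $N=3$ and $C_F=4/3$. Freeze-out takes place in the regime $M\alpha_s^2\lesssim T\ll M$, which we assume throughout.

Annihilation occurs at distances of order $1/M$ and is described by local operators [16]. We split the $s$-wave cross sections by initial color, $\sigma v(\tilde t\tilde t^*)=a_1+a_8$ and $\sigma v(\tilde t\tilde t)=a_6$. The dominant Born terms are [3, 10]

$$
a_1=\frac{g_s^4}{108\pi M^2}+\frac{\lambda_h^2}{48\pi M^2},\qquad a_8=\frac{5g_s^4}{216\pi M^2},\tag{2}
$$

while $a_6\propto y_\chi^4$. Our derivation does not depend on these values.

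Let $\mathsf T_1^a$ and $\mathsf T_2^a$ be the color generators of the two particles. Let $\mathsf P_R$ project on the representation $R$, which has dimension $d_R$ and Casimir $C_R$. The leading vacuum potential is $V=\alpha_s\,\mathsf T_1^a\mathsf T_2^a/r$, or

$$
V_R=-\frac{c_R\alpha_s}{r},\qquad c_R=C_F-\frac{C_R}{2}=\frac43,\ -\frac16,\ -\frac13\quad\text{for }R=\mathbf 1,\mathbf 8,\mathbf 6.\tag{3}
$$

We make three further assumptions.

1. The dark sector is dilute.
2. Processes that conserve the number of dark particles are fast compared with annihilation. These include $\chi\leftrightarrow\tilde t$ conversion and the ionization of bound states. We relax the last condition in Sec. III D.
3. The only long-range force is QCD. Photon and Higgs exchange are neglected.

We absorb into $\Delta m$ the small thermal mass shift (cf. Ref. [10])

$$
\delta M=\frac{\pi C_F\alpha_sT^2}{3M}+\frac{\lambda_h\,\delta\langle h^\dagger h\rangle}{2M}.\tag{4}
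$$

Error estimates below are in the sense of effective field theory power counting, with logarithms understood.

## III. Relic Density

The total dark sector density obeys $\dot n+3Hn=-\langle\sigma_{\rm eff}v\rangle(n^2-n_{\rm eq}^2)$. We use one general result from Refs. [8, 9]. To first order in the annihilation operators, and to all orders in the remaining interactions, the annihilation rate per volume is given by the thermal expectation value of those operators.

### A. Coannihilation

For a dilute gas we need only the sectors with one and two heavy particles. Let $U_1$ and $U_2$ be their evolution operators over the imaginary time $\beta$ in a given gluon field, with the energy $M+\delta M$ per particle removed. Define

$$
\mathcal N=\left(\frac{2\pi}{MT}\right)^{3/2}\frac13\Big\langle \mathrm{tr}\,\langle\mathbf 0|U_1|\mathbf 0\rangle\Big\rangle,\qquad
\rho_R=\left(\frac{2\pi}{MT}\right)^{3}\frac1{d_R}\Big\langle \mathrm{tr}\,\mathsf P_R\langle\mathbf 0,\mathbf 0|U_2|\mathbf 0,\mathbf 0\rangle\Big\rangle.\tag{5}
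$$

The outer brackets average over the gluon and quark fields. Thus $\mathcal N$ is the stop density and $\rho_R$ is the density of pairs at contact, each divided by its free value at the same chemical potential.

Since $\chi$ is colorless, the $\chi\tilde t$ contact density is a product of one-particle densities. Weighting each channel by its contact density gives

$$
\langle\sigma_{\rm eff}v\rangle=\frac{\langle\sigma_{\chi\chi}v\rangle+2w\mathcal N\langle\sigma_{\chi\tilde t}v\rangle+\tfrac12w^2\,(a_1\rho_1+a_8\rho_8+a_6\rho_6)}{(1+w\mathcal N)^2},\tag{6}
$$

with $w=3(M/m_\chi)^{3/2}e^{-\Delta m/T}$. For identical stops, the exchange term at contact equals the direct term, as in the free theory, and is included in $a_6$. The thermal Sommerfeld factor is $\bar S_R=\rho_R/\mathcal N^2$.

### B. QCD Sommerfeld Effect

Our main result is that, at leading power in $T/M$,

$$
\boxed{\ \mathcal N=L_3,\qquad \rho_R=L_R\,F_R,\qquad \bar S_R=\frac{L_R}{L_3^2}\,F_R\ }\tag{7}
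$$

where

$$
L_R=\frac1{d_R}\Big\langle\mathrm{tr}_R\,\mathcal P\,e^{ig_s\int_0^\beta d\tau\,A_0(\tau,\mathbf 0)}\Big\rangle,\qquad
F_R=\left(\frac{4\pi}{MT}\right)^{3/2}\langle\mathbf 0|e^{-\beta(\mathbf p^2/M+V_R)}|\mathbf 0\rangle.\tag{8}
$$

Here $L_R$ is the Polyakov loop, with $L_1=1$. The factor $F_R$ involves only the zero-temperature potential. For the Coulomb potential it is a function $F(\xi_R)$ of $\xi_R=c_R\alpha_s\sqrt{M/T}$.

#### 1. Factorization

We first separate the scales. The stops have momenta of order $\sqrt{MT}\gg T$. Gluons and quarks with such momenta have exponentially small occupation numbers, so they can be integrated out as in vacuum. This gives potential NRQCD [17], in which the pair interacts through zero-temperature potentials and couples to the remaining fields. Those fields vary over distances $1/T$ or longer, and they carry all the plasma effects.

Next, we show that the pair stays small. In Eq. (5) both paths begin and end at the origin. For free particles, each component of $\mathbf r=\mathbf x_1-\mathbf x_2$ is a Brownian bridge with variance

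$$
s^2(\tau)=\frac{2\tau(\beta-\tau)}{M\beta}\le\frac1{2MT}.\tag{9}
$$

By the reflection principle, the probability that some component ever reaches $1/T$ in magnitude is at most $6e^{-M/T}$. The center of mass moves still less.

Interactions preserve this suppression. The long-wavelength fields enter through unitary parallel transporters, so the weight of a path is bounded by its weight in the most attractive potential. By the Cauchy–Schwarz inequality, the long paths contribute at most $[6F(2\xi_1)e^{-M/T}]^{1/2}$ to $\rho_R$. This is exponentially small. We may therefore expand the plasma fields about the origin, whether the pair is bound or not.

We choose the gauge $\mathbf x\cdot\mathbf A(\tau,\mathbf x)=0$. It is reached with straight spatial Wilson lines from the origin, so it preserves periodicity in $\tau$. In this gauge both $\mathbf A(\tau,\mathbf x)$ and $A_0(\tau,\mathbf x)-A_0(\tau,\mathbf 0)$ are series in the field strength and its covariant derivatives at the origin. The pair Hamiltonian becomes

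$$
\mathcal H(\tau)=\mathcal H_0-ig_sA_0^a(\tau,\mathbf 0)\,\mathsf Q^a+\delta\mathcal H(\tau),\qquad \mathsf Q^a=\mathsf T_1^a+\mathsf T_2^a,\tag{10}
$$

$$
\mathcal H_0=\frac{\mathbf p_1^2+\mathbf p_2^2}{2M}+\sum_RV_R\mathsf P_R,\qquad
\delta\mathcal H=-g_s\,\mathbf d^a\!\cdot\mathbf E^a(\tau,\mathbf 0)+\dots\tag{11}
$$

Here $\mathbf d^a=\mathbf x_1\mathsf T_1^a+\mathbf x_2\mathsf T_2^a$, and $\mathbf E$ is the chromoelectric field continued to imaginary time.

The form of Eq. (10) holds at every order of the matching. The residual gauge transformations depend only on $\tau$ and rotate the pair as a whole. They force $A_0(\tau,\mathbf 0)$ to appear only in covariant time derivatives, and they force $[\mathcal H_0,\mathsf Q^a]=0$. Every term in $\delta\mathcal H$ contains a field strength. By Eq. (9) and dimensional analysis, $\beta\,\delta\mathcal H$ is then suppressed by at least one power of $\sqrt{T/M}$.

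At leading power we drop $\delta\mathcal H$. Since $\mathcal H_0$ commutes with the second term of Eq. (10) at all times,

$$
U_2=e^{-\beta\mathcal H_0}\;\mathcal P\exp\left[ig_s\int_0^\beta d\tau\,A_0^a(\tau,\mathbf 0)\,\mathsf Q^a\right]\tag{12}
$$

for each field configuration. On the subspace $R$, the first factor is proportional to the color identity and is independent of the field. Its diagonal element is the center-of-mass factor $(MT/\pi)^{3/2}$ times the relative factor $(MT/4\pi)^{3/2}F_R$. The trace of the second factor averages to $d_RL_R$.

Inserting these in Eq. (5) gives $\rho_R=L_RF_R$. The same steps for one particle give $\mathcal N=L_3$, which establishes Eq. (7). The average over the plasma fields was never expanded in $g_s$.

#### 2. Explicit form

Inserting Coulomb eigenstates in Eq. (8) gives

$$
F(\xi)=4\sqrt\pi\,\xi\int_0^\infty\frac{u\,e^{-u^2}\,du}{1-e^{-\pi\xi/u}}+\theta(\xi)\sum_{n\ge1}B_n,\qquad B_n=\frac{\sqrt\pi\,\xi^3}{n^3}\,e^{\xi^2/4n^2}.\tag{13}
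$$

The integral is the thermal average of the Sommerfeld factor used in Ref. [3]. The sum is the contribution of the bound states. The total is the Coulomb density matrix at contact, known from plasma physics [18]:

$$
F(\xi)=1+\sqrt\pi\,\xi+4\sqrt\pi\sum_{k\ge2}\frac{\zeta(k)}{\Gamma\!\left(\frac{k-1}2\right)}\left(\frac\xi2\right)^k.\tag{14}
$$

For the Polyakov loop we use Ref. [15]. With $n_f$ massless quarks, $\ln L_R=(C_R/C_F)\,\ell$ at the order we need, and

$$
\begin{aligned}
\frac{\ell}{C_F}={}&\frac{\alpha_sm_D}{2T}+\frac{\alpha_s^2}{2}\left[N\left(\frac12+\ln\frac{m_D^2}{T^2}\right)-n_f\ln2\right]\\
&+\frac{3\alpha_s^2m_D}{16\pi T}\left[3N+\frac23n_f(1-4\ln2)+2\beta_0\left(\gamma_E+\ln\frac{\mu}{4\pi T}\right)\right]\\
&-\frac{\alpha_s^3T}{m_D}\left[N^2\left(\frac{89}{48}+\frac{\pi^2}{12}-\frac{11}{12}\ln2\right)+\frac{C_Fn_f}{4}\right]+\mathcal O(g_s^6).
\end{aligned}\tag{15}
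$$

Here $m_D^2=g_s^2T^2(N/3+n_f/6)$, $\beta_0=11N/3-2n_f/3$, and $\alpha_s=\alpha_s(\mu)$ in the $\overline{\rm MS}$ scheme. Equation (7) becomes

$$
\bar S_1=e^{-2\ell}F(\xi_1),\qquad \bar S_8=e^{\ell/4}F(\xi_8),\qquad \bar S_6=e^{\ell/2}F(\xi_6).\tag{16}
$$

#### 3. Comparison with earlier treatments

Equation (7) passes three checks.

- The first term of Eq. (15) reproduces the Salpeter shift of the stop mass, $-C_F\alpha_sm_D/2$. It also reproduces the real constant terms in the short-distance expansion of the screened potentials of Ref. [10].
- For static sources, $F_R$ is replaced by $e^{-\beta V_R(r)}$, and we recover the structure found in Ref. [14].
- A change of mass scheme shifts the mass of a source in representation $R$ by some $\delta_R$. Then $L_R\to L_Re^{\beta\delta_R}$ and $V_R\to V_R+\delta_R-2\delta_3$. The product $\bar S_R$ is invariant, although $F_R$ alone is not.

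We can now decide between the two prescriptions of Ref. [3]. The $gg$ final state is enhanced by $\frac27\bar S_1+\frac57\bar S_8$, with a separate potential in each channel. The color averaged prescription instead uses $\bar c=\frac27c_1+\frac57c_8=11/42$. It reproduces the linear term of Eq. (14), but fails at the quadratic term, where it replaces $\frac27c_1^2+\frac57c_8^2=19/36$ by $(11/42)^2$. However quickly the plasma rotates the color of a small pair, it acts through $\mathsf Q^a$ and cannot change $R$.

Since $L_1=1$, the singlet annihilation rate at fixed chemical potential has no plasma correction at leading power. This remains true when the stoponium levels have melted. Their weight is redistributed in the spectral function, but the Boltzmann integral is unchanged. All the $B_n$ must therefore be kept when the Coulomb continuum is used. A similar insensitivity of Euclidean quarkonium correlators was observed in potential models [19].

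Finally, Eq. (7) contains no thermal width. In Ref. [10] the octet potential has an imaginary part $-\Gamma=-3\alpha_sT/2$ at the origin. It is multiplied by $e^{-|E|/T}$ below threshold, and the energy integral is cut off at $E=-\Lambda$. For free motion with constant $\Gamma$, the spectral function is proportional to $\mathrm{Re}\sqrt{E+i\Gamma}$, and this prescription gives it a tail $\Gamma e^{-|E|/T}/(2\sqrt{|E|})$. At first order in $\Gamma$, the tail adds $2\Gamma\sqrt{\Lambda/\pi}\,/\,T^{3/2}$ to $\bar S_8$. Our result shows that this cutoff-dependent term is absent from the true rate.

### C. Power Corrections

We now restore $\delta\mathcal H$. The result is

$$
\bar S_R=\frac{L_R}{L_3^2}\left[\bar S_R^{\rm vac}+\kappa_R\,\alpha_s^2\sqrt{\frac TM}\,\right]+\mathcal O\!\left(\alpha_s^3,\ \frac{\alpha_s^2T}{M},\ \frac{\alpha_sT^2}{M^2}\right).\tag{17}
$$

Here $\bar S_R^{\rm vac}$ is $F(\xi_R)$ together with its zero-temperature radiative and relativistic corrections. The new coefficient is

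$$
\kappa_R=c_R\left\{\frac{16}{3\sqrt\pi}\Big[NJ_0+(N+C_F+c_R)J_1\Big]-\frac{\pi^{3/2}N}{18}\right\},\tag{18}
$$

where

$$
\begin{aligned}
J_0&=\tfrac12\ln\pi+\sum_{n\ge1}\big[\ln(4n+2)-\mathrm{arccosh}(2n+1)\big]=0.6322,\\
J_1&=\tfrac12-\sum_{n\ge1}\left[\frac{2n+1}{2\sqrt{n(n+1)}}-1\right]=0.3771.
\end{aligned}\tag{19}
$$

Thus $\kappa_1=14.9$, $\kappa_8=-1.58$ and $\kappa_6=-3.11$. This is the leading violation of Eq. (7) by the plasma in an expansion in $\xi_R$. For $T\sim M\alpha_s^2$, it and the remainder are at most of order $\alpha_s^3$. Equations (15) and (16) then give the complete plasma correction through order $g_s^5$.

#### 1. Reduction to a dipole shift

Let $\epsilon=\sqrt{T/M}$. The dipole term in $\beta\,\delta\mathcal H$ is of order $\epsilon$. The quadrupole and magnetic terms are of order $\epsilon^2$. Rotational invariance removes single insertions of $\mathbf E$ and $\mathbf B$, and reduces the quadrupole to $\mathbf D\cdot\mathbf E$. The latter vanishes for a free gluon by Gauss's law. Parity removes the free-gluon terms of order $\epsilon^3$.

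Up to terms of order $\alpha_s^2\epsilon^2$ and $\alpha_s\epsilon^4$, we are therefore left with two dipoles joined by a free gluon. This contribution is $\alpha_sT/M$ times a function of $\xi_R$. We compute that function through first order in $\xi_R$. The next order is $\alpha_s^3$.

It is convenient to generate the contact density from a partition function. In $\mathcal H_0$, replace $V$ by $W=V+\lambda\,\delta^3(\mathbf r)\mathsf P_R$, and let $Z$ be the pair partition function divided by that of the free center of mass. At $\lambda=0$,

$$
\partial_\lambda Z=-\beta\,d_R\,n_0\,\rho_R,\qquad n_0=(MT/4\pi)^{3/2}.
$$

In dimensional regularization, the free correlator of $E_i^a$ and $E_k^b$ at one spatial point is $\delta^{ab}\delta_{ik}|\omega_j|^3/6\pi$, with $\omega_j=2\pi jT$. The zero mode drops out. A translation shifts $\mathbf d$ only by a conserved charge, so pinning the center of mass is equivalent to tracing over it. Second-order perturbation theory gives

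$$
\delta Z=\frac{2\alpha_s}{3}\sum_{j\ge1}\omega_j^3\sum_{n,m}e^{-\beta E_n}|\mathbf d_{mn}|^2\,\frac{2\omega}{\omega^2+\omega_j^2},\qquad\omega=E_m-E_n.\tag{20}
$$

Replacing the sum over $j$ by an integral gives the vacuum Lamb shifts, which belong to $\bar S_R^{\rm vac}$. To find the difference, write $\omega_j^3/(\omega^2+\omega_j^2)=\omega_j-\omega^2\omega_j/(\omega^2+\omega_j^2)$. Using $\zeta(-1)=-1/12$ and the series for the digamma function, the plasma part is

$$
\delta Z_T=\frac{2\alpha_s\beta}{3\pi}\sum_{n,m}e^{-\beta E_n}|\mathbf d_{mn}|^2\left[-\frac{\pi^2T^2}{3}\,\omega+\omega^3\,\Phi\!\left(\frac{\beta\omega}{2}\right)\right],\tag{21}
$$

with $\Phi(z)=\mathrm{Re}\,\psi(iz/\pi)-\ln(|z|/\pi)$. Level by level, this is the known blackbody Stark shift [20, 21]. We need its derivative with respect to $\lambda$, summed over the whole spectrum.

Write $\mathbf d^a=\mathbf X\mathsf Q^a+\mathbf r\,\mathsf D^a$, where $\mathbf X$ is the center of mass and $\mathsf D^a=(\mathsf T_1^a-\mathsf T_2^a)/2$. With $\mathsf C=\mathsf T_1^a\mathsf T_2^a$, we have

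$$
\mathsf D^a\mathsf D^a=\tfrac12(C_F-\mathsf C),\qquad[\mathsf D^a,[\mathsf D^a,\mathsf C]]=N\mathsf C.\tag{22}
$$

The second identity follows from $[\mathsf Q^a,\mathsf C]=0$ and $[\mathsf T_k^a,[\mathsf T_k^a,\mathsf C]]=N\mathsf C$.

#### 2. The term linear in $\omega$

The dipole sum rule and Eq. (22) give

$$
\sum_m\omega\,|\mathbf d_{mn}|^2=\tfrac12\big\langle[\mathbf d^a,[\mathcal H_0,\mathbf d^a]]\big\rangle_n=\frac{3C_F}{M}-\frac N2\langle r^2V\rangle_n.\tag{23}
$$

The contact potential drops out because $r^2\delta^3(\mathbf r)=0$. The first term shifts the energy by twice the QCD part of Eq. (4), which we have already absorbed. For a single stop, the analogous shift is the only contribution at this order.

The second term acts as a potential $\frac\pi9Nc_R\alpha_s^2T^2r$, in agreement with the static singlet result [22]. From Eq. (9), the mean of $r$ along a path is

$$
T\int_0^\beta d\tau\,\sqrt{8/\pi}\;s(\tau)=\frac{\sqrt\pi}{2\sqrt{MT}}.
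$$

The change in $\rho_R$ is therefore $-\frac{\pi^{3/2}}{18}Nc_R\alpha_s^2\sqrt{T/M}$. This is the last term of Eq. (18).

#### 3. The term cubic in $\omega$

We use $\omega^3|\mathbf d_{mn}|^2=|\ddot{\mathbf d}_{mn}|^2/\omega$. The operator $\ddot{\mathbf d}$ vanishes for free particles, so this term is at least quadratic in $W$. Its part linear in $\lambda$ must then contain $V$. In particular, $\bar S_R$ has no plasma correction of order $\alpha_sT/M$.

To first order in $W$,

$$
\ddot{\mathbf d}^a=\frac{2i}{M}\,[W,\mathbf p\,\mathsf D^a]-\left[\frac{\mathbf p^2}{M},\ \mathbf r\,[W,\mathsf D^a]\right].
$$

Between plane waves with initial momentum $\mathbf k-\mathbf q/2$ and final momentum $\mathbf k+\mathbf q/2$, it equals $(2i/M)(\mathbf A_V^a+\mathbf A_\lambda^a)$, where

$$
\begin{aligned}
\mathbf A_V^a&=\frac{4\pi\alpha_s}{q^2}\Big([\mathsf C,\mathsf D^a]\,(\mathbf k+2k_\parallel\hat{\mathbf q})-\tfrac12\{\mathsf C,\mathsf D^a\}\,\mathbf q\Big),\\
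\mathbf A_\lambda^a&=\lambda\Big([\mathsf P_R,\mathsf D^a]\,\mathbf k-\tfrac12\{\mathsf P_R,\mathsf D^a\}\,\mathbf q\Big).
\end{aligned}\tag{24}
$$

Here $k_\parallel=\mathbf k\cdot\hat{\mathbf q}$ and $\omega=2k_\parallel q/M$. These are the amplitudes for gluon emission during a Coulomb collision and during a contact collision, and we need their interference.

Equation (22) gives the color traces

$$
\mathrm{tr}\,[\mathsf P_R,\mathsf D^a]^\dagger[\mathsf C,\mathsf D^a]=-d_Rc_RN,\qquad
\mathrm{tr}\,\{\mathsf P_R,\mathsf D^a\}\{\mathsf C,\mathsf D^a\}=-d_Rc_R(2C_F+2c_R-N).
$$

The mixed traces vanish. Symmetrizing in the initial and final states replaces $e^{-\beta E_n}$ by $e^{-\beta(k^2+q^2/4)/M}\sinh z$, with $z=\beta\omega/2$. Hence

$$
\delta\rho_R=\frac{64c_R\alpha_s^2}{3M^2n_0}\int\frac{d^3k\,d^3q}{(2\pi)^6}\,e^{-\beta(k^2+q^2/4)/M}\,\frac{\Phi(z)\sinh z}{\omega}\left[N\,\frac{k_\perp^2+3k_\parallel^2}{q^2}+\frac{2C_F+2c_R-N}{4}\right].\tag{25}
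$$

The $\mathbf k_\perp$ integral is Gaussian, and the integrand is even in $k_\parallel$. For $k_\parallel>0$ set

$$
k_\parallel=\sqrt{MTz/2}\;e^{\theta/2},\qquad q=\sqrt{2MTz}\;e^{-\theta/2}.
$$

The Jacobian is $MT/2$, and the remaining exponential is $e^{-z\cosh\theta}$. Integrating over $\theta$ gives

$$
\delta\rho_R=\frac{16c_R\alpha_s^2}{3\sqrt\pi}\sqrt{\frac TM}\,\Big[NJ_0+(N+C_F+c_R)J_1\Big],\qquad J_i=\frac2{\pi^2}\int_0^\infty dz\,\Phi(z)\,w_i(z),\tag{26}
$$

where $w_0=K_0(z)\sinh z/z$ and $w_1=K_1(z)\sinh z$.

To evaluate $J_i$, we use Binet's formula in the form

$$
\Phi(z)=2\,\mathrm P\!\!\int_0^\infty\frac{u\,du}{u^2-z^2}\left[\frac1{2u}-\frac1{e^{2u}-1}\right].
$$

The term $1/2u$ integrates to zero. Including it removes the pole of the bracket at $u=0$, so that the $u$ and $z$ integrals can be exchanged.

The even extensions of $w_0$ and $w_1$ are the real parts on the real axis of

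$$
\frac{e^zK_0(z)-e^{-z}K_0(-z)+i\pi}{2z}\qquad\text{and}\qquad\frac{e^zK_1(z)+e^{-z}K_1(-z)}{2}.
$$

Both functions are analytic and decay in the upper half plane. At $z=u>0$ their imaginary parts are $\frac\pi2\varphi_i(u)$, with $\varphi_0=[1-e^{-u}I_0(u)]/u$ and $\varphi_1=e^{-u}I_1(u)$. The dispersion relation performs the $z$ integral:

$$
J_i=\int_0^\infty du\left[\frac1{2u}-\frac1{e^{2u}-1}\right]\varphi_i(u)=\lim_{n_*\to\infty}\left[\int_0^{n_*}dn\,G_i(n)-\sum_{n=1}^{n_*}G_i(n)\right].\tag{27}
$$

Here $G_i(n)=\int_0^\infty du\,e^{-2nu}\varphi_i(u)$, that is,

$$
G_0=\mathrm{arccosh}(2n+1)-\ln4n,\qquad G_1=\frac{2n+1}{2\sqrt{n(n+1)}}-1.
$$

For $J_1$ we use $\int_0^\infty G_1\,dn=1/2$. For $J_0$ we use

$$
\int_0^{n_*}G_0\,dn=\tfrac12\ln4n_*+o(1),\qquad\sum_{n=1}^{n_*}\ln\left(1+\frac1{2n}\right)=\tfrac12\ln\frac{4n_*}{\pi}+o(1).
$$

This gives Eq. (19) and completes the derivation of Eq. (17).

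### D. Deeply Bound States

At late times the lowest levels annihilate before they are ionized, and Assumption 2 fails. These levels are narrow, so rate equations describe them.

A compact singlet carries no Polyakov loop, while each free stop carries $L_3$. For an $s$-wave level with binding energy $E_n>0$ and in-medium dissociation rate $\Gamma_n^{\rm dis}$, detailed balance therefore reads

$$
\langle\sigma_n^{\rm form}v\rangle=\frac1{9L_3^2}\left(\frac{4\pi}{MT}\right)^{3/2}e^{E_n/T}\,\Gamma_n^{\rm dis}.\tag{28}
$$

Without transitions between levels, the steady-state population is reduced by the usual factor $\Gamma_n^{\rm dis}/(\Gamma_n^{\rm dis}+\Gamma_n^{\rm ann})$ [5]. In Eq. (6) this amounts to

$$
\rho_1\to\rho_1-\sum_nB_n\,\frac{\Gamma_n^{\rm ann}}{\Gamma_n^{\rm ann}+\Gamma_n^{\rm dis}}.\tag{29}
$$

Transitions can only reduce the subtracted term [23]. Its accuracy is set by that of $\Gamma_n^{\rm dis}$, which we do not improve.

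For an estimate, take $\Gamma_1^{\rm ann}=9a_1(C_F\alpha_sM)^3/8\pi$ and the high-temperature gluon absorption rate $\Gamma_1^{\rm dis}\simeq14\alpha_s^3T$ [21]. With $\lambda_h=1$ and $\alpha_s(2M)=0.082$, their ratio is about $6\times10^{-4}\,x$. The subtraction is then below a percent of $\rho_1$ at $x=25$, and grows to several percent near $x=100$.

### E. Numerical Results

Table I shows the formulas evaluated by hand for $M=1$ TeV and $n_f=5$. We use $\alpha_s(\sqrt{MT})$ in $\xi_R$, $\mu=2\pi T$ in Eq. (15), and one factor of each coupling in the $\kappa_R$ term. All rows use the Coulomb potential for the vacuum part, and bound states are taken in ionization equilibrium.

| | $x=25$ | $x=50$ | $x=100$ |
|---|---|---|---|
| $\alpha_s(2\pi T)$ | 0.102 | 0.113 | 0.125 |
| $\alpha_s(\sqrt{MT})$ | 0.106 | 0.111 | 0.116 |
| $F(\xi_1)$ | 3.64 | 6.98 | 18.96 |
| $F(\xi_8)$ | 0.856 | 0.794 | 0.712 |
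| $\ell$ at order $g_s^3$ | 0.104 | 0.122 | 0.141 |
| $\ell$ through order $g_s^5$ | 0.092 | 0.108 | 0.126 |
| *Enhancement of $\tilde t\tilde t^*\to gg$* | | | |
| Color averaged, no bound states | 1.28 | 1.43 | 1.66 |
| Color coherent, no bound states | 1.41 | 1.68 | 2.10 |
| All bound states, no plasma correction | 1.65 | 2.56 | 5.93 |
| All bound states, Salpeter term only | 1.47 | 2.15 | 4.61 |
| **Eq. (17)** | **1.50** | **2.20** | **4.74** |

*Table I. Inputs and thermal enhancement factors. The two rows without bound states are the prescriptions of Ref. [3].*

The result lies above both prescriptions of Ref. [3], and well below the calculation with vacuum bound states. The factor $L_3^{-2}$ lowers $\bar S_1$ by 17% to 22%. The terms of order $g_s^4$ and $g_s^5$ raise $\bar S_1$ by about 3% relative to the Salpeter approximation. The $\kappa_1$ term adds about 0.03 to $F(\xi_1)$ at $x=25$.

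Since $\xi_1$ ranges from 0.7 to 1.5, the $\kappa_1$ term only indicates the size of the power correction here. If it multiplied $F$ instead of adding to it, $\bar S_1$ would rise by about 2%. We regard this as an estimate of the missing power corrections, not a bound. The table also omits thermal top quarks and the zero-temperature corrections of order $\alpha_s$. The latter enter through $a_R$ and $\bar S_R^{\rm vac}$ and leave the Polyakov factors unchanged.

## IV. Implications and Future Prospects

Let $f_{\chi\chi}$, $f_{\chi\tilde t}$, $f_1$, $f_8$ and $f_6$ be the fractional contributions to $\langle\sigma_{\rm eff}v\rangle$ in an equilibrium calculation with vacuum bound states. Equations (6) and (7) give

$$
\frac{\langle\sigma_{\rm eff}v\rangle}{\langle\sigma_{\rm eff}v\rangle_{\rm vac}}=\left(\frac{1+w}{1+we^{\ell}}\right)^2\left[f_{\chi\chi}+f_1+f_{\chi\tilde t}\,e^{\ell}+f_8\,e^{9\ell/4}+f_6\,e^{5\ell/2}\right].\tag{30}
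$$

An existing relic density calculation can therefore include the plasma by reweighting its channels.

The correction can have either sign. When stop pair annihilation is negligible, Eq. (30) is equivalent to $\Delta m\to\Delta m-\ell T$. The splitting required by the relic density then rises by about $\ell T$ at freeze-out, or roughly 2 GeV for $m_\chi=500$ GeV. This shifts the target of collider searches for compressed spectra.

Near degeneracy, where $w\simeq3$, the denominator dominates. Keeping only $a_1$ and $a_8$, with $\lambda_h=1$ and the $x=25$ inputs above, we find $f_8\simeq0.16$ and a ratio of 0.90. We have not integrated the Boltzmann equation, so these are estimates at fixed temperature.

The derivation of Eq. (7) applies to any heavy colored particle, since spin enters only through the power-suppressed magnetic coupling. For a gluino, the singlet Sommerfeld factor is multiplied by $L_8^{-2}=e^{-9\ell/2}$, about 0.66 at $T=40$ GeV. The factorization can also be tested on the lattice, where the analogues of $\mathcal N$ and $\rho_R$ have been measured for heavy quarks [9].

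## V. Conclusion

We have shown that, at leading power in $T/M$, the QCD plasma enters the equilibrium rate of stop coannihilation only through Polyakov loops. Each stop carries a triplet loop, and each annihilating pair carries the loop of its total color. The Sommerfeld and bound state dynamics retain their vacuum form.

This resolves the thermal ambiguity of Ref. [3] to all orders in the plasma coupling, and advances the explicit correction from order $g_s^3$ to order $g_s^5$. The power correction of order $\alpha_sT/M$ cancels in the Sommerfeld factor, and the next one is given by Eq. (18). For a TeV stop we estimate the remaining power corrections at about 2%. A relic density of comparable accuracy also requires the zero-temperature radiative corrections and, for very small splittings, the dissociation rates in Eq. (29).
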